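\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Cands}{\mathcal C}
\newcommand{\Voters}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Sens}{\operatorname{Sens}}
\newcommand{\W}{\mathrm W}
\newcommand{\e}{\mathrm e}
\newcommand{\dt}{\,\mathrm dt}

\title{A Short Proof of Low Sensitivity and Differential Privacy\\
in Metric Voting with Distortion below Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakaue, Fujii, Kumabe, and Yoshida showed that a randomized voting rule on $m$ candidates and $n$ voters can have metric distortion $3-\varepsilon$ and worst-case sensitivity $O((\log m+1)/n)$, and that a variant is $(O((\log m+\log(1/\delta)+1)/n),\delta)$-differentially private. Their argument rests on the biased-metric characterization of distortion and on a bounded-randomness theorem. We give a short proof of both guarantees, with distortion $2.7$, that uses neither. We score a list of candidates by how close it is to a stable $2$-lottery. One voter can move this score by only $O(1/n)$, and the triangle inequality shows that a high score forces low distortion. Sampling a list with truncated exponential weights then yields sensitivity and privacy from a single inequality. The only outside results used are Brouwer's fixed-point theorem and the Dvoretzky--Kiefer--Wolfowitz inequality.
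\end{abstract}

\section{Introduction}
A voting rule sees how voters rank the candidates, but not how much each candidate costs them. When the costs are distances in a hidden metric, the worst-case ratio of the winner's expected total cost to the best possible total cost is called the \emph{metric distortion}. The best value for deterministic rules is $3$ \citep{ABEPS,GHS}. \citet{CRWW} were the first to go below $3$ by a constant using randomization, and the record now stands at $2.1248$ \citep{Stable}. \citet{Bounded} proved that $3$ can be beaten even by a uniform draw from a list of constant length.

One may also ask that no single voter have much influence on the outcome. \citet{SFKY} studied two forms of this requirement: worst-case sensitivity, which measures how far the lottery moves when a voter leaves, and differential privacy of the winner. They showed that both are compatible with distortion below $3$ by drawing a list from a Gibbs distribution whose energy is the list's own excess distortion.

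Their proof has three layers. The theorem of \citet{Bounded} supplies a good list. The biased-metric characterization \citep{CR,CRWW}, with a lower bound on the denominator of the resulting ratio, shows that the energy is stable where it is small. Moment and tail estimates then control the lists whose energy is large. The first layer can now be replaced by the construction of \citet{JP}, which truncates a veto process and combines it with a maximal lottery, a bound on that lottery's support, and biased metrics. The other two layers remain. This leads us to ask:
\begin{quote}
\textit{Is there a direct argument that gives distortion below $3$, low sensitivity, and privacy together?}
\end{quote}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Analysis & Source of the list & Distortion & Biased-metric characterization\\
\midrule
\citet{SFKY} & \citet{Bounded} & $3-5.9\times10^{-9}$ & used\\
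\citet{SFKY} & \citet{JP} & $41/16+\varepsilon$ & used\\
Theorems~\ref{thm:sens} and~\ref{thm:dp} & Lemma~\ref{lem:exist} & $2.7$ & not used\\
Corollary~\ref{cor:transfer} & \citet{JP} & $5/2+\varepsilon$ & only to obtain the list\\
\bottomrule
\end{tabular}
\caption{Four routes to the same sensitivity and privacy bounds, up to constant factors (which depend on $\varepsilon>0$ where it appears). The third row is the self-contained proof given here.}
\label{tab:summary}
\end{table}

\subsection{Our Contributions}
\paragraph{Main results.}
We give such an argument. Theorem~\ref{thm:sens} provides a rule with distortion at most $2.7$ and sensitivity $O((\log m+1)/n)$ for all $m\ge1$ and $n\ge2$. Theorem~\ref{thm:dp} provides, for every $\delta\in(0,1)$, a rule with distortion at most $2.7$ whose winner is $(O((\log m+\log(1/\delta)+1)/n),\delta)$-differentially private whenever $n\ge800$. These are the main results of \citet{SFKY}, obtained for a different rule. The whole proof is in Sections~\ref{sec:margin}--\ref{sec:dp}, and it assumes no earlier result on voting.

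\paragraph{Arbitrary lists.}
\citet{SFKY} also state their guarantees conditionally, for any constant-length lists of distortion below $3$. Appendix~\ref{app:transfer} recovers this form, including its explicit distortion and privacy constants, with one further lemma. The main results do not depend on that appendix. Table~\ref{tab:summary} compares the routes.

\subsection{Technical Overview}
Distortion is a supremum of ratios, so it is awkward to perturb. We use in its place an ordinal quantity, the \emph{margin} of a list, which is built from averages over voters and is therefore stable by inspection. The margin is large when every member of the list does about as well as the best challenger against two random members.

The main step, Lemma~\ref{lem:dist}, shows that a large margin forces distortion below $3$. Every error in this step is proportional to the mean distance from the list to the optimal candidate, and that mean appears on both sides of the key inequality. The errors are thus absorbed, and we never need to bound the distortion of an individual candidate. A list with a large margin is obtained by sampling from a fixed point (Lemma~\ref{lem:exist}).

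To choose among lists, we shift and scale the margin to a score $g$ and use the weights $(\e^{\eta g}-1)_+$. Bad lists get weight zero, so there are no tails to estimate. Subtracting $1$ keeps the weights continuous at the cutoff, which is what the sensitivity bound needs.

Several ingredients are borrowed. Exponential weights on candidate lists come from \citet{SFKY}. Stable lotteries are due to \citet{CJMW} and \citet{CRTW}. Lemma~\ref{lem:dist} is closest to the voter-by-voter analysis of \citet{Stable}, who use biased metrics to prove the sharp bound $7/3$ for exact stable $2$-lotteries. Our lemma gives a weaker constant, but it works in the original metric and covers approximate lotteries. Appendix~\ref{app:related} gives further credits.

\section{Preliminaries}
A profile $\sigma$ consists of a strict ranking $\succ_v$ of the candidate set $\Cands$ for each voter $v\in\Voters$, where $|\Cands|=m$ and $|\Voters|=n\ge1$. We write $\E_v$ for the average over voters, $z_+$ for $\max\{z,0\}$, and $\log$ for the natural logarithm. A pseudometric $d$ on $\Voters\cup\Cands$ is \emph{consistent} with $\sigma$ if $d(v,a)\le d(v,b)$ whenever $a\succ_v b$. Given such a $d$, a candidate $c$, and a lottery $p$ on $\Cands$, put
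\[
\SC_\sigma(c)=\E_v\,d(v,c),\qquad
\SC_\sigma(p)=\sum_c p(c)\SC_\sigma(c),\qquad
\OPT_\sigma=\min_c\SC_\sigma(c).
\]
Let $\rho_\sigma(p)$ be the supremum of $\SC_\sigma(p)/\OPT_\sigma$ over consistent $d$, where $0/0=0$ and $z/0=\infty$ for $z>0$. Thus $\rho_\sigma(p)\le\beta$ says that $\SC_\sigma(p)\le\beta\SC_\sigma(o)$ for all consistent $d$ and all $o\in\Cands$. A rule $Q$ assigns a lottery $Q_\sigma$ to each profile, and its distortion is $\Dist(Q)=\sup_\sigma\rho_\sigma(Q_\sigma)$.

\subsection{Sensitivity}
The Wasserstein distance $\W_d(p,q)$ is the least expected value of $d(a,b)$ over couplings of $a\sim p$ and $b\sim q$. Let $\sigma^{-v}$ denote $\sigma$ without voter $v$. For $n\ge2$, the worst-case sensitivity of $Q$ is
\[
\Sens_{m,n}(Q)=\sup_{\sigma,d,v}\frac{\W_d(Q_\sigma,Q_{\sigma^{-v}})}{\OPT_\sigma},
\]
taken over profiles with $m$ candidates and $n$ voters, consistent $d$ with $\OPT_\sigma>0$, and voters $v$.

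\subsection{Differential Privacy}
The winner drawn from $Q_\sigma$ is \emph{$(\varepsilon_{\mathsf{DP}},\delta)$-differentially private} \citep{DR} if
\[
Q_\sigma(S)\le\e^{\varepsilon_{\mathsf{DP}}}Q_\tau(S)+\delta
\]
for every $S\subseteq\Cands$ and all $n$-voter profiles $\sigma,\tau$ that differ in one ranking.

\subsection{\texorpdfstring{$K$}{K}-Lists and Sampling}
A \emph{$K$-list} is a tuple $L\in\Cands^K$, and $p_L$ is the law of a uniformly random entry of $L$. Besides Brouwer's theorem that every continuous self-map of a simplex has a fixed point, we use the following inequality.

\begin{proposition}[\citealp{DKW,Massart}]\label{prop:dkw}
Let $F$ be a distribution function on $\mathbb R$, and let $\widehat F$ be the empirical distribution function of $K$ independent draws from $F$. Then $\Pr[\|\widehat F-F\|_\infty>z]\le2\e^{-2Kz^2}$ for every $z>0$. Integrating over $z$ gives $\E\|\widehat F-F\|_\infty\le\sqrt{\pi/(2K)}$.
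\end{proposition}

\section{An Ordinal Margin for Lists}\label{sec:margin}
Fix a lottery $p$ and a voter $v$. Tile $[0,1)$ with one interval of length $p(c)$ for each candidate $c$, ordered from $v$'s worst candidate on the left to $v$'s best on the right. The interval of $c$ starts at $\ell_v(c)=p(\{b:c\succ_v b\})$. Let $c_v(t)$ be the candidate whose interval contains $t$. If $t$ is uniform, then $c_v(t)$ has law $p$. For every candidate $c$, including those with $p(c)=0$, define
\[
\varphi_v(p;c)=\int_0^1\bigl(\ell_v(c)+t\,p(c)\bigr)^2\dt\in[0,1],
\qquad
\varphi_\sigma(p;c)=\E_v\,\varphi_v(p;c).
\]
This is the probability that a random voter prefers $c$ to two independent draws from $p$, with ties between copies of $c$ broken at random. Since $p(c)\varphi_v(p;c)$ is the integral of $t^2$ over the interval of $c$, every function $x\colon\Cands\to\mathbb R$ satisfies
\begin{equation}\label{eq:tile}
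\sum_c p(c)\,\varphi_\sigma(p;c)\,x(c)=\E_v\int_0^1t^2\,x(c_v(t))\dt.
\end{equation}
The \emph{margin} of $p$ is
\[
M_\sigma(p)=3\min_{c:\,p(c)>0}\varphi_\sigma(p;c)-\max_{c\in\Cands}\varphi_\sigma(p;c).
\]

\subsection{A Large Margin Implies Low Distortion}
\begin{lemma}[Distortion from the Margin]\label{lem:dist}
If $M_\sigma(p)\ge a$ for some $a\in(0,1)$, then
\[
\rho_\sigma(p)\le1+\frac2a\int_0^1(3t^2-a)_+\dt=\frac2a-1+\frac43\sqrt{\frac a3}.
\]
In particular, $M_\sigma(p)\ge0.65$ implies $\rho_\sigma(p)\le2.7$.
\end{lemma}
\begin{proof}
Fix a consistent $d$ and a candidate $o$, and let $\mu=\sum_cp(c)d(c,o)$. For each voter $v$, split $d(c,o)=f_v(c)+h_v(c)$, where
\[
f_v(c)=d(v,c)-d(v,o),\qquad h_v(c)=d(c,o)+d(v,o)-d(v,c).
\]
The triangle inequality gives $0\le h_v(c)\le2d(v,o)$, and hence $f_v(c)\le d(c,o)$.

We first show that
\begin{equation}\label{eq:favorite}
\int_0^13t^2f_v(c_v(t))\dt\le\mu\,\ell_v(o)^2\le\mu\,\varphi_v(p;o).
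\end{equation}
The maximum of three independent uniform variables has density $3t^2$. So the integral equals $\E f_v(b^*)$, where $b^*$ is $v$'s favorite among independent draws $b_1,b_2,b_3\sim p$. We always have $f_v(b^*)\le f_v(b_1)\le d(b_1,o)$. We also have $f_v(b^*)\le0$ unless $v$ strictly prefers $o$ to both $b_2$ and $b_3$. The latter event has probability $\ell_v(o)^2$ and is independent of $b_1$. This proves \eqref{eq:favorite}.

Now apply \eqref{eq:tile} with $x(c)=3d(c,o)$, and then \eqref{eq:favorite}:
\[
3\mu\min_{c:\,p(c)>0}\varphi_\sigma(p;c)
\le\E_v\int_0^13t^2(f_v+h_v)(c_v(t))\dt
\le\mu\,\varphi_\sigma(p;o)+\E_v\int_0^13t^2h_v(c_v(t))\dt.
\]
Since $M_\sigma(p)\ge a$, it follows that
\[
a\mu\le\E_v\int_0^13t^2h_v(c_v(t))\dt.
\]
On the other hand, averaging $d(c,o)=f_v(c)+h_v(c)$ over $c\sim p$ and over $v$ gives
\[
\mu=\SC_\sigma(p)-\SC_\sigma(o)+\E_v\int_0^1h_v(c_v(t))\dt.
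\]
Substituting for $\mu$ and using $0\le h_v\le2d(v,o)$, we get
\[
a\bigl(\SC_\sigma(p)-\SC_\sigma(o)\bigr)
\le\E_v\int_0^1(3t^2-a)\,h_v(c_v(t))\dt
\le2\SC_\sigma(o)\int_0^1(3t^2-a)_+\dt.
\]
The last integral equals $1-a+\frac{2a}3\sqrt{a/3}$. At $a=0.65$ the resulting bound is $2.697\ldots$.
\end{proof}

\subsection{A Short List with a Large Margin}
\begin{lemma}[Existence of a Good List]\label{lem:exist}
For $K=3\cdot10^6$, every profile $\sigma$ has a $K$-list $L$ with $M_\sigma(p_L)\ge0.66$.
\end{lemma}
\begin{proof}
Taking $x\equiv1$ in \eqref{eq:tile} shows that $\sum_cp(c)\varphi_\sigma(p;c)=1/3$ for every lottery $p$. Let $r_p(c)=(\varphi_\sigma(p;c)-1/3)_+$ and $R_p=\sum_cr_p(c)$. The map $p\mapsto(p+r_p)/(1+R_p)$ is continuous on the simplex of lotteries, so it has a fixed point $p$, and there $r_p=R_p\,p$. If $R_p>0$, then $\varphi_\sigma(p;\cdot)>1/3$ throughout the support of $p$, although its mean is $1/3$. Hence $R_p=0$. Thus $\varphi_\sigma(p;\cdot)\le1/3$ everywhere, with equality on the support of $p$.

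Form $L$ from $K$ independent draws from $p$. Let $D_v$ be the largest value of $|p_L(B)-p(B)|$ over bottom segments $B$ of $v$'s ranking, and let $D=\E_vD_v$. Proposition~\ref{prop:dkw}, applied to positions in each ranking, shows that $D$ has expectation at most $\sqrt{\pi/(2K)}$. Fix an outcome $L$ with $D\le\sqrt{\pi/(2K)}$; its entries lie in the support of $p$.

The number $\ell_v(c)+t\,p(c)\in[0,1]$ is a convex combination of the masses of two bottom segments. It therefore moves by at most $D_v$ when $p$ is replaced by $p_L$, and its square moves by at most $2D_v$. So $|\varphi_\sigma(p_L;c)-\varphi_\sigma(p;c)|\le2D$ for every $c$, and
\[
M_\sigma(p_L)\ge3\Bigl(\frac13-2D\Bigr)-\Bigl(\frac13+2D\Bigr)
\ge\frac23-8\sqrt{\frac{\pi}{2K}}>0.66.\qedhere
\]
\end{proof}

\section{Stability of the Margin}\label{sec:score}
Call $\tau$ a \emph{neighbor} of an $n$-voter profile $\sigma$ if it arises by replacing one ranking or, when $n\ge2$, by deleting one voter. If each voter contributes a number in $[0,1]$, then passing to a neighbor changes the average by at most $1/n$. This is clear for a replacement. Deleting the term $z$ changes the average by $|z-\bar z|/n$, where $\bar z$ is the average of the other terms.

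A \emph{$(K,A,\beta)$-score} assigns a real number $g_\sigma(L)$ to every profile $\sigma$ and $K$-list $L$ so that:
\begin{itemize}
\item[(S1)] if $g_\sigma(L)>0$, then $\rho_\sigma(p_L)\le\beta$;
\item[(S2)] every profile $\sigma$ has a list $L$ with $g_\sigma(L)\ge1$;
\item[(S3)] $|g_\sigma(L)-g_\tau(L)|\le A/n$ whenever $\tau$ is a neighbor of an $n$-voter profile $\sigma$.
\end{itemize}

\begin{proposition}[The Margin Score]\label{prop:score}
The function $g_\sigma(L)=100M_\sigma(p_L)-65$ is a $(3\cdot10^6,\,400,\,2.7)$-score.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:dist} and~\ref{lem:exist} give (S1) and (S2). Each $\varphi_\sigma(p_L;c)$ is an average over voters of numbers in $[0,1]$, and the support of $p_L$ does not depend on the profile. Passing to a neighbor therefore changes $M_\sigma(p_L)$ by at most $3/n+1/n$, which gives (S3).
\end{proof}

\section{Truncated Gibbs Distributions over \texorpdfstring{$K$}{K}-Lists}\label{sec:gibbs}
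Fix a $(K,A,\beta)$-score $g$ and a parameter $u\ge1$. Put $\eta=2(K\log m+u)$, and define
\[
\Pi_\sigma(L)=\frac{(\e^{\eta g_\sigma(L)}-1)_+}{\sum_{L'\in\Cands^K}(\e^{\eta g_\sigma(L')}-1)_+},
\qquad
Q^{(u)}_\sigma=\sum_{L\in\Cands^K}\Pi_\sigma(L)\,p_L.
\]
In words, the rule $Q^{(u)}$ draws a list from $\Pi_\sigma$ and elects a uniformly random entry. The denominator is positive by (S2). Only lists of positive score are drawn, so (S1) and linearity of social cost give
\begin{equation}\label{eq:dist}
\Dist(Q^{(u)})\le\beta.
\end{equation}
Both remaining guarantees come from the next lemma.

\begin{lemma}[Comparison of Truncated Gibbs Distributions]\label{lem:gibbs}
Let $\tau$ be a profile on the same candidates as $\sigma$, and suppose that $|g_\sigma(L)-g_\tau(L)|\le\Delta$ for all $L$. Then every $S\subseteq\Cands^K$ satisfies:
\begin{itemize}
\item[(a)] $\Pi_\sigma(S)-\Pi_\tau(S)\le4\eta\Delta$;
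\item[(b)] $\Pi_\sigma(S)\le\e^{2\eta\Delta}\,\Pi_\tau(S)+\e^{-u}$, provided that $\Delta\le1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N=m^K$, $r=\e^{\eta\Delta}$, and $\kappa=N/(\e^\eta-1)$. Since $\e^\eta=N^2\e^{2u}$, we have $\kappa\le1$. Write $w_\sigma=(\e^{\eta g_\sigma}-1)_+$ for the weights and $Z_\sigma$ for their sum. By (S2), $N/Z_\sigma\le\kappa$.

Because $w_\sigma+1=\max\{\e^{\eta g_\sigma},1\}$, the functions $w_\sigma+1$ and $w_\tau+1$ are within a factor $r$ of each other. Summing over lists gives
\[
w_\sigma(S)\le r\,\Pi_\tau(S)Z_\tau+(r-1)N,
\qquad
Z_\tau\le rZ_\sigma+(r-1)N.
\]
Insert the second inequality into the first and divide by $Z_\sigma$:
\begin{equation}\label{eq:master}
\Pi_\sigma(S)\le r^2\,\Pi_\tau(S)+(r-1)\bigl(1+r\,\Pi_\tau(S)\bigr)\kappa.
\end{equation}
For (a), the last term is at most $r^2-1$. Dividing \eqref{eq:master} by $r^2$ and rearranging yields
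\[
\Pi_\sigma(S)-\Pi_\tau(S)\le(1-r^{-2})\bigl(1+\Pi_\sigma(S)\bigr)\le4\eta\Delta.
\]
For (b), we may assume $\Pi_\tau(S)\le r^{-2}$, since otherwise the right-hand side exceeds $1$. As $r\le\e^{\eta/2}$, the last term of \eqref{eq:master} is then at most
\[
(r-r^{-1})\kappa\le(\e^{\eta/2}-\e^{-\eta/2})\frac{N}{\e^\eta-1}=N\e^{-\eta/2}=\e^{-u}.\qedhere
\]
\end{proof}

\section{Sensitivity}\label{sec:sens}
\begin{theorem}[Distortion and Sensitivity]\label{thm:sens}
For every $(K,A,\beta)$-score and every $u\ge1$, the rule $Q^{(u)}$ has distortion at most $\beta$ and satisfies
\[
\Sens_{m,n}(Q^{(u)})\le24(\beta+1)A\,\frac{K\log m+u}{n}
\qquad(m\ge1,\ n\ge2).
\]
In particular, there are a rule $Q$ and an absolute constant $C$ with $\Dist(Q)\le2.7$ and $\Sens_{m,n}(Q)\le C(\log m+1)/n$ for all $m\ge1$ and $n\ge2$.
\end{theorem}
\begin{proof}
The distortion bound is \eqref{eq:dist}. Fix $\sigma$, a consistent $d$, an optimal candidate $o$, and $\tau=\sigma^{-v}$. Let $\mu(L)=\sum_cp_L(c)d(c,o)$. Averaging the triangle inequality over the voters of $\sigma$ and using (S1), we see that a list drawn from $\Pi_\sigma$ satisfies
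\[
\mu(L)\le\SC_\sigma(p_L)+\SC_\sigma(o)\le(\beta+1)\OPT_\sigma.
\]
In the same way, a list $L'$ drawn from $\Pi_\tau$ satisfies $\mu(L')\le(\beta+1)\SC_\tau(o)\le2(\beta+1)\OPT_\sigma$, because $\SC_\tau(o)\le\frac n{n-1}\SC_\sigma(o)$.

By (S3) and Lemma~\ref{lem:gibbs}(a), we can couple $L\sim\Pi_\sigma$ and $L'\sim\Pi_\tau$ so that they differ with probability at most $4\eta A/n$. If $L=L'$, elect the same entry on both sides. Otherwise draw the entries independently; their expected distance is at most $\mu(L)+\mu(L')$. Hence
\[
\W_d(Q^{(u)}_\sigma,Q^{(u)}_\tau)\le\frac{4\eta A}{n}\cdot3(\beta+1)\OPT_\sigma,
\]
which is the stated bound. For the last assertion, take $u=1$ and the score of Proposition~\ref{prop:score}.
\end{proof}

The same bound holds if we average over the deleted voter. If $k\le n/2$ voters are deleted, then $k$ applications of (S3) give $\Delta=2kA/n$, and $\SC_\tau(o)\le2\OPT_\sigma$ still holds. So the proof applies with the bound multiplied by $2k$.

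\section{Differential Privacy}\label{sec:dp}
\begin{theorem}[Distortion and Privacy]\label{thm:dp}
For every $(K,A,\beta)$-score, every $u\ge1$, and every $n\ge2A$, the winner under $Q^{(u)}$ is $(\varepsilon_{\mathsf{DP}},\e^{-u})$-differentially private with
\[
\varepsilon_{\mathsf{DP}}=4A\,\frac{K\log m+u}{n}.
\]
In particular, there is an absolute constant $C$ with the following property. For every $\delta\in(0,1)$, some rule $Q_\delta$ has distortion at most $2.7$ and, for all $n\ge800$, a winner that is $(C(\log m+\log(1/\delta)+1)/n,\ \delta)$-differentially private. For all $n\ge2$, the same rule has $\Sens_{m,n}(Q_\delta)\le C(\log m+\log(1/\delta)+1)/n$.
\end{theorem}
\begin{proof}
By (S3), Lemma~\ref{lem:gibbs}(b) applies with $\Delta=A/n\le1/2$, so the sampled list is $(2\eta A/n,\e^{-u})$-differentially private. Applying this to the event that the $i$th entry lies in a given set of candidates, and averaging over $i$, gives the same guarantee for the winner. For $Q_\delta$, take the score of Proposition~\ref{prop:score} and $u=\max\{1,\log(1/\delta)\}$. Its distortion and sensitivity are bounded by Theorem~\ref{thm:sens}.
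\end{proof}

\appendix
\section{Guarantees from Arbitrary Lists}\label{app:transfer}
To recover the conditional statements of \citet{SFKY}, we build a score from
\[
y_\sigma(L)=\frac{2}{1+\rho_\sigma(p_L)},
\]
read as $0$ when $\rho_\sigma(p_L)=\infty$. Placing all distinct points at distance $1$ shows that $y_\sigma(L)\le1$. Unlike the distortion, this quantity is stable on \emph{all} lists. The clipping in the proof below is adapted from the biased metrics of \citet{CR} and the support normalization of \citet{SFKY}.

\begin{lemma}[Stability of Reciprocal Distortion]\label{lem:recip}
If one of $\sigma,\tau$ has $n$ voters and the other is its neighbor, then $|y_\sigma(L)-y_\tau(L)|\le K/n$ for every $K$-list $L$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove $y_\tau(L)\le y_\sigma(L)+K/n$, and we may assume $y_\sigma(L)<1$. Write $p=p_L$. Take any $d$ consistent with $\sigma$ and an optimal candidate $o$ with $\SC_\sigma(p)>\SC_\sigma(o)$. Scale $d$ so that the largest distance from $o$ to an entry of $L$ is $1$. Put $x(c)=\min\{d(c,o),1\}$ and, for each voter $v$ of $\sigma$,
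\[
b_v=\min\{2d(v,o),1\},\qquad f_v(c)=\min\{(d(v,c)-d(v,o))_+,\,1\}.
\]
Regard a ranking present only in $\tau$ as a new voter, with $b_v=1$ and $f_v\equiv0$. The triangle inequality gives, for all voters and candidates,
\begin{equation}\label{eq:clip}
0\le f_v(c)\le x(c)\le b_v+f_v(c).
\end{equation}
Define $d'(v,c)=b_v/2+f_v(c)$. For any voter $w$ and candidate $c'$, \eqref{eq:clip} yields
\[
d'(v,c)\le b_v/2+b_w+f_w(c)\le d'(v,c')+d'(w,c')+d'(w,c).
\]
So no path in the complete bipartite graph on voters and candidates is shorter than the direct edge, and shortest paths extend $d'$ to a pseudometric. It is consistent with both profiles.

For $\xi\in\{\sigma,\tau\}$, let $B_\xi$ and $F_\xi$ be the averages of $b_v$ and of $\sum_cp(c)f_v(c)$ over the voters of $\xi$. Under $d'$, candidate $o$ costs $B_\xi/2$ and the lottery $p$ costs $B_\xi/2+F_\xi$. By \eqref{eq:clip}, $B_\xi+F_\xi\ge\sum_cp(c)x(c)\ge1/K$. Both averages have terms in $[0,1]$, so each differs by at most $1/n$ between the profiles. Therefore
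\[
y_\tau(L)\le\frac{B_\tau}{B_\tau+F_\tau}
=\frac{B_\sigma}{B_\sigma+F_\sigma}
+\frac{(B_\tau-B_\sigma)F_\sigma+B_\sigma(F_\sigma-F_\tau)}{(B_\tau+F_\tau)(B_\sigma+F_\sigma)}
\le\frac{B_\sigma}{B_\sigma+F_\sigma}+\frac Kn.
\]
In the original metric $d$, we have $B_\sigma\le2\SC_\sigma(o)$. We also have $F_\sigma\ge\SC_\sigma(p)-\SC_\sigma(o)$, since $d(v,c)-d(v,o)\le1$ for entries $c$ of $L$. Thus $B_\sigma/(B_\sigma+F_\sigma)\le2\SC_\sigma(o)/(\SC_\sigma(p)+\SC_\sigma(o))$. The infimum of the right-hand side over $d$ is $y_\sigma(L)$.
\end{proof}

\begin{corollary}[Conditional Form]\label{cor:transfer}
Suppose that every profile has a $K$-list $L$ with $\rho_\sigma(p_L)\le\alpha$, and let $\beta>\alpha$. Then there is a $(K,A,\beta)$-score with
\[
A=\frac{K(1+\alpha)(1+\beta)}{2(\beta-\alpha)},
\]
and Theorems~\ref{thm:sens} and~\ref{thm:dp} apply to it.
\end{corollary}
\begin{proof}
Take $g_\sigma(L)=\bigl(y_\sigma(L)-\frac2{1+\beta}\bigr)\big/\bigl(\frac2{1+\alpha}-\frac2{1+\beta}\bigr)$. Properties (S1) and (S2) are immediate, and (S3) is Lemma~\ref{lem:recip}.
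\end{proof}

The conditional theorems of \citet{SFKY} have $\alpha=3-2\gamma$ and $\beta=3-7\gamma/4$ for $\gamma\in(0,1)$. In that case
\[
A=\frac{32K}{\gamma}\Bigl(1-\frac\gamma2\Bigr)\Bigl(1-\frac{7\gamma}{16}\Bigr)
\le\frac4\gamma A_K\Bigl(1-\frac\gamma2\Bigr),
\qquad\text{where }A_K(t)=4(t+1)(Kt+1).
\]
Theorem~\ref{thm:sens} then gives their sensitivity bound. Theorem~\ref{thm:dp} gives $\varepsilon_{\mathsf{DP}}\le\frac{16}\gamma A_K(1-\frac\gamma2)(K\log m+u)/n$ for all $n\ge\frac8\gamma A_K(1-\frac\gamma2)$, which implies their privacy bound.

\citet[Theorem~1.2]{JP} prove that for every $\varepsilon>0$ there is a $K$ such that every profile has a $K$-list of distortion at most $5/2+\varepsilon$. With Corollary~\ref{cor:transfer}, this gives the last row of Table~\ref{tab:summary}.

\section{Additional Related Work}\label{app:related}
\paragraph{Stable lotteries and short lists.}
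The fixed point in Lemma~\ref{lem:exist} is a stable $2$-lottery. Its existence is known \citep{CJMW,CRTW}, and we reproved it with the map of \citet{Nash}. The tiling of $[0,1)$ comes from \citet{Six}. Sampling a short list from an equilibrium and applying Proposition~\ref{prop:dkw} follows \citet{CRW}, \citet{Bounded}, and \citet{JP}. \citet{Stable} analyze distortion through the fact that a random voter's favorite among three draws from a stable $2$-lottery is again distributed as that lottery. The minimum in our margin is a one-sided approximate form of this fact. \citet{Shah} obtained nearly optimal distortion from stable lotteries with a random number of draws. \citet{SS} beat $3$ with two candidates of possibly unequal probabilities, by a much longer argument.

\paragraph{Private and smooth selection.}
The rule is a variant of the exponential mechanism \citep{MT}, applied to a family of small samples as in \citet{BLR}. Restricting that mechanism to good outputs is an established idea, usually implemented with an additional private test \citep{Brown,KMV}. \citet{EMMZ} study Lipschitz soft-max functions supported on near-maximizers. The transport through an optimal candidate in Theorem~\ref{thm:sens} is that of \citet{SFKY}.

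\section{Limitations and Further Directions}
Our results concern the truncated rule of Section~\ref{sec:gibbs}; we do not reanalyze the untruncated Gibbs rule of \citet{SFKY}. The margin is given by an explicit formula, but enumerating $m^K$ lists is impractical, and the guarantees are for exact real weights. We have not optimized $K$ or the constant $2.7$. The factor $\log m$ comes from the number of lists, and we leave open whether it is necessary.

\end{document}
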